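\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmM}{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exe}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Res}{Res}
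\DeclareMathOperator{\vol}{vol}

\title{Intersection of valuation rings on affine varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be an arbitrary set of valuations centered at infinity on a normal affine variety of dimension $n$. We show that the regular functions lying in all their valuation rings form a ring of transcendence degree $n$ exactly when every member of a family of quadratic forms, defined by intersection theory at infinity, is negative definite. For finite sets of valuations on $k[x,y]$ this is a theorem of Xie.

For $k[x,y]$ in characteristic zero we also decide between the two remaining values $0$ and $1$, so that the transcendence degree is determined for every $S$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $R$ be a normal domain of dimension $n\ge2$, finitely generated over an algebraically closed field $k$. A nonempty set $S$ of valuations on $R$, trivial on $k$, cuts out the subalgebra
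$$R_S=\{f\in R \mid v(f)\ge0\text{ for all }v\in S\},$$
and we write $\delta(S)$ for its transcendence degree over $k$. We always assume that each $v\in S$ is centered at infinity, that is, negative on some element of $R$, since other valuations impose no condition. Our valuations may have any rank, and may take the value $+\infty$ on nonzero elements.

When $R=k[x,y]$ and $S$ is finite, J.~Xie \cite{Xie} proved that $\delta(S)=2$ if and only if the matrix
$$M(S)=[\alpha(\bar v\wedge\bar w)]_{\bar v,\bar w\in\bar S}$$
is negative definite. Here $\bar S$ is the image of $S$ in the valuation tree of Favre and Jonsson \cite{FJ}, and $\alpha$ is the skewness. This extended earlier results of Schr\"oer \cite{Sch} and Mondal \cite{Mon} on divisorial valuations.

Our main result removes both hypotheses. It is a criterion by negative definiteness for $\delta(S)=n$ that holds for every $R$ and every $S$, in any characteristic.

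\bigskip

Two examples show what has to change. First, $\delta(S)$ is not determined by the values of $\delta$ on finite subsets. Let $S$ consist of the valuations on $k[x,y]$ attached to the branches $y=\sum_{j\ge0}a_jx^{1-j}$ with $a_j\in\{0,1\}$. Every finite subset of $S$ has $\delta=2$, whereas $R_S=k$; see Example \ref{exCantor}. We shall therefore replace vectors indexed by $S$ with measures on its closure.

Second, in dimension three no matrix built from invariants of pairs of valuations can work. For a point $z$ of the plane at infinity of $\mathbb A^3$, choose linear coordinates of which the first two vanish at $z$, and let $v_z$ be the monomial valuation with weights $(\frac14,\frac14,-1)$. It depends only on $z$, and $\mathrm{GL}_3(k)$ acts transitively on the pairs $(v_z,v_{z'})$ with $z\ne z'$. For the three coordinate points, every nonconstant monomial has negative value for one of the three valuations, so $\delta=0$. For three collinear points there is a linear form of value $\frac14$ for all three, so $\delta=3$ by Lemma \ref{lemrich}. We shall therefore use a family of quadratic forms, one for each way of cutting the variety down to a surface.

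\bigskip

Here is the construction. Fix generators $x_1,\dots,x_r$ of $R$. Let $V_\infty$ be the compact space of valuations $v:R\to\R\cup\{+\infty\}$ that are trivial on $k$ and satisfy $\min_jv(x_j)=-1$. Every valuation $v$ centered at infinity has an image $\bar v\in V_\infty$. Throughout the paper, $K$ denotes the closure of $\bar S=\{\bar v\mid v\in S\}$ in $V_\infty$.

Let $\cP$ be the real vector space spanned by the Cartier divisors at infinity on the admissible compactifications of $\Spec R$ (see Section \ref{secval}). Its elements can be viewed as continuous functions on $V_\infty$, and the hyperplane at infinity $L$ is the constant function $1$. An ample $\Q$-divisor $H$ on any one of these compactifications defines a symmetric bilinear form on $\cP$,
$$q_H(\phi,\psi):=\frac{(\phi\cdot\psi\cdot H^{n-2})}{(L^2\cdot H^{n-2})}.$$
Let $\Sigma$ be the closure of the set of all $q_H$ for pointwise convergence. It does not depend on $S$, and it is a single point when $n=2$.

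For $q\in\Sigma$, the \emph{energy} of a signed Radon measure $\mu$ on $V_\infty$ is
\begin{equation}\label{eqenergy}
I_q(\mu):=\mu(V_\infty)^2+\inf_{\phi\in\cP,\ q(\phi,L)=0}\Big(2\int\phi\,d\mu-q(\phi,\phi)\Big)\in\R\cup\{-\infty\}.
\end{equation}
This is the quadratic form dual to $q$: if $\int\phi\,d\mu=q(Z,\phi)$ for some $Z\in\cP$ and all $\phi$, then $I_q(\mu)=q(Z,Z)$. We say that $I_q$ is \emph{negative definite on $K$} if $I_q(\mu)<0$ for every $\mu\neq0$ supported on $K$. Finally, writing $\Prob(K)$ for the set of Radon probability measures on $K$, we define the numerical invariant
$$\gamma(S):=\max\{I_q(\mu)\mid q\in\Sigma,\ \mu\in\Prob(K)\}\in[-\infty,1].$$

\begin{thmM}
For any nonempty set $S$ of valuations on $R$ that are trivial on $k$ and centered at infinity, the following are equivalent.
\begin{itemize}
\item[(i)] $\delta(S)=n$.
\item[(ii)] For every $q\in\Sigma$, the form $I_q$ is negative definite on $K$.
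\item[(iii)] $\gamma(S)<0$.
\end{itemize}
\end{thmM}

The case of a geometrically integral affine variety over any field reduces to this one (Remark \ref{remfield}). The limit forms in $\Sigma$ cannot be left out (Example \ref{exlimit}).

The forms $q_H$ with a fixed $H$ are used for dynamical purposes by Dang and Favre \cite{DF} and by Abboud and Xie \cite[Section 8]{AX}. Viewing divisors as functions on a valuation space, and defining an energy by duality, are standard in non-Archimedean pluripotential theory \cite{BJ}. The main step of our proof constructs, when $\delta(S)<n$, a form $q$ together with a measure on $K$ of nonnegative energy. It adapts the orthogonality estimate of Boucksom, Demailly, P\u aun and Peternell \cite{BDPP}; see also \cite{BFJ}.

\bigskip

Now let $R=k[x,y]$, with generators $x,y$. When $S$ is finite, the matrix of the unique form $I_q$ is $M(S)$, and we recover Xie's theorem. In general we obtain the following.

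\begin{cor}\label{corplane}
For $R=k[x,y]$ and any $S$, we have
$$\gamma(S)=\max_{\mu\in\Prob(K)}\iint\alpha(v\wedge w)\,d\mu(v)\,d\mu(w).$$
Moreover $\delta(S)=2$ if $\gamma(S)<0$, $\delta(S)\le1$ if $\gamma(S)=0$, and $\delta(S)=0$ if $\gamma(S)>0$.
\end{cor}

It remains to decide when $\delta(S)=1$. For one divisorial valuation over $\C$, Mondal \cite{Mon} did this in terms of key forms. For finite sets, \cite[Section 5]{Xie} gives a necessary condition and a sufficient condition, and shows that neither is a characterization.

Call a finite set $F=\{v_1,\dots,v_l\}\subset V_\infty$ \emph{critical} if each $v_i=b_i^{-1}\ord_{E_i}$ is divisorial and the kernel of $M(F)$ contains a vector with positive entries. This kernel is then spanned by a unique vector $(m_1b_1,\dots,m_lb_l)$ where the $m_i$ are positive integers with greatest common divisor $1$. Set $d(F):=\sum m_ib_i$. Let $v_i^-$ be the rank $2$ valuation obtained by composing $\ord_{E_i}$ with the order of vanishing at the point of $E_i$ that corresponds to the direction of $-\deg$.

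\begin{thm}\label{thmreduce}
For $R=k[x,y]$ and any $S$, we have $\delta(S)=1$ if and only if there is a critical set $F\subset K$ such that $\delta(F)=1$, every $w\in K$ satisfies $w\ge v_i$ for some $v_i\in F$, and no valuation in $S$ is equivalent to one of the $v_i^-$. In this case $R_S=R_F$.
\end{thm}

For each $i$, choose a smooth germ $s_i$ of an algebraic curve, transverse to $E_i$ at a point lying on no other component at infinity.

\begin{thm}\label{thmcritical}
Let $F$ be a critical set.
\begin{itemize}
\item[(i)] If $\delta(F)=1$, then $R_F=k[P]$, where $\deg P=d(F)$ in characteristic $0$, and $\deg P=p^ad(F)$ for some $a\ge0$ in characteristic $p>0$.
\item[(ii)] In characteristic $0$, we have $\delta(F)=1$ if and only if
\begin{equation}\label{eqres}
\sum_{i=1}^l m_i\Res_{s_i}\eta=0
\end{equation}
for every polynomial $1$-form $\eta$ such that $d\eta=Q\,dx\wedge dy$ has no pole along $E_1,\dots,E_l$ and $\deg Q\le d(F)-3$.
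\end{itemize}
\end{thm}

The sum \eqref{eqres} depends only on $d\eta$, so (ii) is a finite list of conditions. Together, these statements give $\delta(S)$ for every set of valuations on $k[x,y]$ in characteristic $0$. That $R_F$ is a polynomial ring is due to Xie \cite[Section 5.3]{Xie}. The degree of its generator comes from the classical analysis of multiple fibres. Part (ii) is an instance of the Lefschetz $(1,1)$ argument, and closely related residue conditions appear in Weimann's work on osculation \cite{Wei}.

In characteristic $p$ we show that the factor $p^a$ can be nontrivial, and that critical sets with $\delta=0$ exist over every field, including $\overline{\mathbb F}_p$. We do not obtain a bound on $a$, so in positive characteristic Theorem \ref{thmcritical} is not a finite test. Nor do we separate the values $\delta(S)<n$ when $n\ge3$.

\bigskip

Section \ref{secval} sets up the dictionary between divisors and functions on $V_\infty$. Section \ref{secpot} studies the energy and computes it on the valuation tree. The Main Theorem and Corollary \ref{corplane} are proved in Section \ref{secmain}, and Theorems \ref{thmreduce} and \ref{thmcritical} in Section \ref{seccrit}. Section \ref{secp} gives the examples in positive characteristic.

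\section{The valuation space}\label{secval}

\subsection{Definition}
We give $V_\infty$ the topology of pointwise convergence. If $f$ is a polynomial of degree $d$ in the $x_j$, then $v(f)\in[-d,+\infty]$ for all $v\in V_\infty$. Hence $V_\infty$ is compact.

Let $v$ be a valuation centered at infinity, with values in $\Gamma\cup\{+\infty\}$ for an ordered abelian group $\Gamma$. Then $g:=-\min_jv(x_j)$ is positive, and
$$\bar v(f):=\sup\{t\in\Q\mid v(f)\ge tg\}$$
defines a point $\bar v\in V_\infty$. We have
\begin{equation}\label{eqbar}
\bar v(f)>0\ \Longrightarrow\ v(f)>0,\qquad v(f)\ge0\ \Longrightarrow\ \bar v(f)\ge0.
\end{equation}
In particular $R_S\subset R_{\bar S}=R_K$.

\subsection{Divisors at infinity as functions}
Set $U=\Spec R\subset\mathbb A^r$. Let $X_0$ be the normalization of the closure of $U$ in $\PP^r$, and $L$ the pullback of the hyperplane at infinity. An \emph{admissible compactification} $X$ is the normalized blow-up of $X_0$ along a closed subscheme disjoint from $U$. Any two are dominated by a third. We identify Cartier divisors with their pullbacks, so that intersection numbers of divisors on different compactifications make sense.

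Let $D$ be a Cartier divisor on $X$ supported on $X\setminus U$. A point $v\in V_\infty$ is a valuation of the residue field of a scheme-theoretic point of $U$, and so has a center on $X$. Let $D(v)\in\R$ be its value on a local equation of $D$ at this center. This is additive in $D$ and invariant under pullback, and we extend it linearly to $\cP$.

If $E$ is a component of $X\setminus U$ and $b_E:=\ord_E(L)$, then $v_E:=b_E^{-1}\ord_E$ lies in $V_\infty$ and $\ord_E(D)=b_ED(v_E)$. Thus $D$ is determined by the function $D(\cdot)$, and it is effective when this function is nonnegative. From now on we identify the two. Since $X$ is normal, for Cartier $D$ we have
\begin{equation}\label{eqsections}
H^0(X,D)=\{f\in R\mid v(f)\ge-D(v)\text{ for all }v\in V_\infty\}.
\end{equation}

Let $\cN$ be the set of functions of the form
$$v\longmapsto t\max\{0,-v(f_1),\dots,-v(f_s)\},\qquad t\in\Q_{>0},\quad f_i\in R.$$
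It is stable under sums and maxima, and contains $L=1$.

\begin{lem}\label{lemdense}
The elements of $\cN$ are nef $\Q$-Cartier divisors in $\cP$, and they span $\cP$. The $\Q$-vector space $\cP_\Q:=\cN-\cN$ is stable under maxima and dense in $C^0(V_\infty)$.
\end{lem}

\begin{proof}
If $\cO_X(D)$ is generated by sections $1,f_1,\dots,f_s\in R$, then $D(v)=\max\{0,-v(f_1),\dots,-v(f_s)\}$. Given $f_1,\dots,f_s$, one obtains such a $D$ by blowing up the base ideal of $(1:f_1:\dots:f_s)$ on $X_0$. So the elements of $\cN$ are nef divisors.

If $G$ is the exceptional divisor of the blow-up $X\to X_0$, then for large $m$ the divisor $mL-G$ is ample and effective, with support $X\setminus U$. Hence every Cartier divisor at infinity on $X$ is a difference of two very ample effective ones, and lies in $\cP_\Q$.

The identity $\max\{a-b,c-d\}=\max\{a+d,c+b\}-b-d$ shows that $\cP_\Q$ is stable under maxima. By the lattice form of the Stone--Weierstrass theorem, it remains to separate points. If all elements of $\cN$ agree at $v$ and $w$, then $v(f)=w(f)$ whenever one of the two is negative. Choose $j$ with $v(x_j)=w(x_j)=-1$. Applying this to $fx_j^m$ for large $m$ gives $v=w$.
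\end{proof}

An effective divisor has nonnegative intersection with a product of nef divisors. We shall often use the following consequence. If $\phi\in\cP$ satisfies $c\le\phi\le c'$ and $N_2,\dots,N_n$ are nef, then
\begin{equation}\label{eqmono}
c\,(L\cdot N_2\cdots N_n)\le(\phi\cdot N_2\cdots N_n)\le c'\,(L\cdot N_2\cdots N_n).
\end{equation}

\subsection{Volumes}
We need two results on the volume $\vol(D)=\limsup_m n!\,h^0(mD)/m^n$ of a divisor on a projective variety of dimension $n$. Both hold in any characteristic; see \cite[Section 5]{Cut}.

\emph{Siu's inequality} \cite[Section 2.2]{Laz}. If $A$ and $B$ are nef $\Q$-Cartier divisors, then
$$\vol(A-B)\ge(A^n)-n(A^{n-1}\cdot B).$$

\emph{Fujita's approximation theorem} \cite[Theorem 3.3]{LM}. Let $D$ be a big Cartier divisor, and let $M_m$ be the moving part of $|mD|$ on the normalized blow-up of its base ideal. Then $(M_m^n)/m^n\to\vol(D)$.

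\section{Potential theory on $V_\infty$}\label{secpot}

\subsection{The intersection forms}
If $H$ is a nef and big $\Q$-divisor on an admissible compactification, then $q_H$ is still defined. It belongs to $\Sigma$, being the limit of $q_{H+\varepsilon A}$ for $A$ ample.

\begin{lem}\label{lemsigma}
The space $\Sigma$ is compact. Every $q\in\Sigma$ satisfies $q(L,L)=1$ and $q(\phi,\phi)\le q(\phi,L)^2$ for all $\phi\in\cP$.
\end{lem}

\begin{proof}
By \eqref{eqmono}, $0\le q_H(\phi,\psi)\le\max\phi\cdot\max\psi$ for $\phi,\psi\in\cN$. As $\cN$ spans $\cP$, Tychonoff's theorem gives compactness. When $H$ is ample on a compactification carrying $\phi$, the inequality is the Hodge index theorem on a general complete intersection surface of multiples of $H$. It extends to nef and big $H$, and then to $\Sigma$, by passing to the limit.
\end{proof}

\subsection{Main properties of the energy}
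Clearly $I_q(t\mu)=t^2I_q(\mu)$ for $t\ne0$. We endow $\Prob(V_\infty)$ with the weak topology, for which it is compact.

\begin{pro}\label{proenergy}
Let $q\in\Sigma$ and let $\mu$ be a signed Radon measure.
\begin{itemize}
\item[(i)] The energy is upper semicontinuous on $\Sigma\times\Prob(V_\infty)$. In particular the maximum defining $\gamma(S)$ is attained.
\item[(ii)] Let $\cP'\subset\cP$ be a subspace containing $L$, and suppose that $Z\in\cP'$ satisfies $\int\phi\,d\mu=q(Z,\phi)$ for all $\phi\in\cP'$. Then the right-hand side of \eqref{eqenergy}, with $\cP'$ in place of $\cP$, equals $q(Z,Z)$.
\item[(iii)] If $\mu\neq0$ and $\mu(V_\infty)=0$, then $I_q(\mu)<0$.
\item[(iv)] Suppose that $\mu(V_\infty)=1$, and that $\phi\in\cP$ satisfies $\int\phi\,d\mu=0$ and $q(\phi,L)=1$. Then $I_q(\mu)\le-q(\phi,\phi)$. In case of equality, $\int\psi\,d\mu=q(\phi,\psi)$ for all $\psi\in\cP$.
\end{itemize}
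\end{pro}

\begin{proof}
(i) The test functions in \eqref{eqenergy} are the $\psi-q(\psi,L)L$ with $\psi\in\cP$. For fixed $\psi$ the expression to be minimized is continuous in $(q,\mu)$.

(ii) Set $\zeta=Z-\mu(V_\infty)L$, so that $q(\zeta,L)=0$. For $\phi\in\cP'$ orthogonal to $L$,
$$\mu(V_\infty)^2+2\int\phi\,d\mu-q(\phi,\phi)=q(Z,Z)-q(\zeta-\phi,\zeta-\phi).$$
By Lemma \ref{lemsigma} this is minimal for $\phi=\zeta$.

(iii) By Lemma \ref{lemdense} there is $\phi\in\cP$ with $\int\phi\,d\mu<0$. Adding a constant, we may assume $q(\phi,L)=0$. Test \eqref{eqenergy} with $\varepsilon\phi$ for small $\varepsilon>0$.

(iv) The test function $\phi-1$ gives $I_q(\mu)\le1-2-(q(\phi,\phi)-1)=-q(\phi,\phi)$. In case of equality $\phi-1$ is a minimizer. Differentiating in a direction $\psi$ orthogonal to $L$ gives $\int\psi\,d\mu=q(\phi,\psi)$, and this also holds for $\psi=L$.
\end{proof}

\subsection{The energy on the valuation tree}\label{sectree}
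In this subsection $R=k[x,y]$. The only element of $\Sigma$ is the intersection form, and we write $I$ for its energy. It is enough to use the smooth surfaces $X$ obtained from $\PP^2$ by blowing up points at infinity. The components of $X\setminus\mathbb A^2$ form a tree of smooth rational curves with normal crossings, and a basis of the unimodular lattice $\Pic X$.

We recall some facts from \cite{FJ} and \cite[Section 2]{Xie}. For the pointwise order, $V_\infty$ is a tree rooted at $-\deg$, and $v\wedge w$ denotes the infimum of $v$ and $w$. On each segment $[-\deg,v]$, the divisorial valuations are dense and the skewness $\alpha:V_\infty\to[-\infty,1]$ is continuous and strictly decreasing, with $\alpha(-\deg)=1$. The dual graph $\Gamma_X$ is a subtree with vertices $v_E$. The retraction $r_X(v)\le v$ of $v$ to $\Gamma_X$ is interior to an edge when the center of $v$ is the corresponding double point. Otherwise it is $v_E$, where $E$ is the only component containing the center.

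Let $Z_{v,X}$ be the $\R$-divisor at infinity on $X$ such that $(Z_{v,X}\cdot D)=D(v)$ for every divisor $D$ at infinity on $X$. For a component $E$ we have $Z_{v_E,X}=b_E^{-1}\check E$, where the integral divisors $\check E$ form the basis dual to the components. By \cite[Lemma A.2]{FJ},
\begin{equation}\label{eqgreen}
b_E^{-1}\check E(w)=\alpha(v_E\wedge w)\qquad\text{for all }w\in V_\infty.
\end{equation}

\begin{pro}\label{protree}
If $\mu$ is positive or has finite support, then
$$I(\mu)=\iint\alpha(v\wedge w)\,d\mu(v)\,d\mu(w).$$
\end{pro}

\begin{proof}
The function $\alpha_X(v,w):=(Z_{v,X}\cdot Z_{w,X})$ is continuous on $V_\infty^2$. By Proposition \ref{proenergy}(ii), applied to the divisors on $X$, the net $\iint\alpha_X\,d\mu\,d\mu$ decreases to $I(\mu)$. If $X'\to X$ is a point blow-up with exceptional curve $G$, then $Z_{v,X'}=Z_{v,X}-G(v)G$, hence $\alpha_{X'}\le\alpha_X$. Monotone convergence holds for nets of continuous functions and Radon measures. So it suffices to prove that $\inf_X\alpha_X(v,w)=\alpha(v\wedge w)$. This also settles the case of finite support, as only diagonal terms can be infinite.

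Set $t_E=b_EE(v)$. These numbers are nonnegative, have sum $1$, and vanish unless $E$ contains the center of $v$. We have $Z_{v,X}=\sum t_Eb_E^{-1}\check E$, so \eqref{eqgreen} gives
$$\alpha_X(v,w)=\sum_Et_E\,\alpha(v_E\wedge w).$$
Take for $w$ the largest $v_E$ with $t_E>0$. Using \eqref{eqgreen} again, we find $\sum t_E\alpha(v_E)=\alpha(r_X(v))$. For any $w$, the function $\alpha(\cdot\wedge w)$ is convex on each edge parameterized by $\alpha$. Therefore
$$\alpha_X(v,w)\ge\alpha(r_X(v)\wedge w)\ge\alpha(v\wedge w).$$
Conversely, if $u\le v\wedge w$ is a vertex of $\Gamma_X$, then $v_E\ge u$ whenever $t_E>0$, so $\alpha_X(v,w)\le\alpha(u)$. Every divisorial $u$ is a vertex for some $X$, and we let $u$ tend to $v\wedge w$.
\end{proof}

\begin{rem}
For finite $S$, condition (ii) of the Main Theorem thus says that the quadratic form with matrix $M(S)$ is negative on the unit sphere. When some diagonal entries are $-\infty$, compactness of the sphere shows that this holds if and only if it holds after replacing them by a sufficiently negative number. This is the convention of \cite{Xie}.
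\end{rem}

\section{Proof of the Main Theorem}\label{secmain}

\subsection{First reductions}
We return to an arbitrary $R$. The next lemma extends \cite[Theorem 1.1]{Xie}, by essentially the same argument.

\begin{lem}\label{lemrich}
We have $\delta(S)=n$ if and only if there is a nonzero $f\in R$ with $v(f)>0$ for all $v\in K$. In that case one can arrange $v(f)\ge1$ on $K$, and $\Frac R_S=\Frac R$.
\end{lem}

\begin{proof}
Suppose that $f$ exists. By compactness $\min_Kv(f)>0$. For any $g\in R$ and all large $m$, we get $v(f^mg)>0$ on $K$, so $f^mg\in R_S$ by \eqref{eqbar}. Hence $\Frac R_S=\Frac R$.

Conversely, if $\delta(S)=n$, there are nonzero $c_j\in R_S$ such that $c_jx_j$ is integral over $R_S$. As $R_S\subset R_K$, this forces $c_jx_j\in R_K$. Then $f=\prod c_j$ satisfies $v(fx_j)\ge0$ for all $j$ and all $v\in K$, that is, $v(f)\ge1$.
\end{proof}

\begin{rem}\label{remfield}
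The lemma holds for any finitely generated domain $R_0$ over any field $k_0$. Suppose that $R_0\otimes\overline{k_0}$ is a domain, let $R$ be its normalization, and let $K'$ be the set of all extensions to $R$ of the valuations in $K$. Then $\delta(S)=n$ if and only if $\delta(K')=n$. Indeed, let $f\in R$ be nonzero and positive on $K'$. The product of a large power of $f$ with a nonzero element of the conductor is positive on $K'$ and lies in $R_0\otimes\overline{k_0}$. A power of the product of its conjugates lies in $R_0$ and is positive on $K$. The other implication is clear.
\end{rem}

\subsection{An orthogonality estimate}
The following is a version of \cite[Theorem 4.1]{BDPP} for divisors at infinity.

\begin{pro}\label{proorth}
Let $\theta\in\cP_\Q$ satisfy $\theta\ge1$, and let $\varepsilon>0$. There is $H\in\cN$ such that $1\le H\le\theta$ and $(\theta\cdot H^{n-1})\le(H^n)+\varepsilon$.
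\end{pro}

\begin{proof}
For $m$ such that $m\theta$ is Cartier, set
$$H_m(v)=\frac1m\max\{-v(f)\mid f\in H^0(m\theta)\}.$$
The maximum can be taken over a basis, and by \eqref{eqsections} the space $H^0(m\theta)$ contains $1$ and all $x_j^m$. So $H_m\in\cN$ and $1\le H_m\le\theta$. The divisor $\theta$ is big and $mH_m$ is the moving part of $|m\theta|$. By Fujita's theorem, $(H_m^n)\to\vol(\theta)$.

Write $\theta=A-B$ with $A,B\in\cN$. For $H=H_m$ and a rational $s\in(0,1)$, the divisor $N=(1-s)H+sA$ is nef and $N-sB\le\theta$. Siu's inequality gives
\begin{align*}
\vol(\theta)&\ge(N^n)-ns\,(N^{n-1}\cdot B)\\
&\ge(H^n)+ns\,\big((\theta-H)\cdot H^{n-1}\big)-Cs^2.
\end{align*}
Here $C$ is independent of $m$ and $s$, because \eqref{eqmono} bounds all intersection numbers of $A$, $B$ and $H_m$ uniformly. Thus
$$\big((\theta-H_m)\cdot H_m^{n-1}\big)\le\frac{\vol(\theta)-(H_m^n)}{ns}+\frac{Cs}n.$$
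Choose first $s$ small and then $m$ large.
\end{proof}

\subsection{Construction of a measure of nonnegative energy}

\begin{pro}\label{promeasure}
If $\delta(S)<n$, there are $q\in\Sigma$ and $\mu\in\Prob(K)$ such that $I_q(\mu)\ge0$.
\end{pro}

\begin{proof}
Let $\Psi$ be the set of nonnegative $\psi\in\cP_\Q$ that vanish on $K$. For $\psi\in\Psi$ put
$$\cZ_\psi=\Big\{(q,\mu)\in\Sigma\times\Prob(V_\infty)\ \Big|\ I_q(\mu)\ge0,\ \int\psi\,d\mu\le n\Big\}.$$
This set is compact by Lemma \ref{lemsigma} and Proposition \ref{proenergy}(i).

\smallskip
\noindent{\bf Step 1}. We show that $\cZ_\psi$ is not empty.

Apply Proposition \ref{proorth} to $\theta=1+\psi$ and $\varepsilon=(L^n)$. The resulting $H$ equals $1$ on $K$. We claim that
\begin{equation}\label{eqsmall}
(H^n)\le n\,(L\cdot H^{n-1}).
\end{equation}
Otherwise Siu's inequality shows that $H-cL$ is big for some rational $c>1$. Some multiple $m(H-cL)$ then has a nonzero section $f$, and \eqref{eqsections} gives $v(f)\ge m(c-1)>0$ on $K$. This contradicts Lemma \ref{lemrich}.

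Since $H\ge1$, we have $(L\cdot H^{n-1})\ge(L^n)$ by \eqref{eqmono}. Together with \eqref{eqsmall} this yields
\begin{equation}\label{eqpsi}
(\psi\cdot H^{n-1})\le(H^n)+(L^n)-(L\cdot H^{n-1})\le n\,(L\cdot H^{n-1}).
\end{equation}

The linear form $\phi\mapsto(\phi\cdot H^{n-1})/(L\cdot H^{n-1})$ on $\cP$ is positive and takes the value $1$ on the constant $1$. By Lemma \ref{lemdense} it is integration against a probability measure $\mu$, and $\int\psi\,d\mu\le n$ by \eqref{eqpsi}. Setting $Z=H/q_H(H,L)$, we have $\int\phi\,d\mu=q_H(Z,\phi)$ for all $\phi$. As $H$ is nef, Proposition \ref{proenergy}(ii) gives $I_{q_H}(\mu)=q_H(Z,Z)\ge0$. So $(q_H,\mu)\in\cZ_\psi$.

\smallskip
\noindent{\bf Step 2}. We let $\psi$ vary.

Since $\cZ_{\psi+\psi'}\subset\cZ_\psi\cap\cZ_{\psi'}$, compactness provides a pair $(q,\mu)$ lying in every $\cZ_\psi$. The set $\Psi$ is stable under multiplication by positive integers, so $\int\psi\,d\mu=0$ for all $\psi\in\Psi$. For any $w\notin K$, Lemma \ref{lemdense} gives $\phi\in\cP_\Q$ that is negative on $K$ and positive at $w$. Then $\max\{\phi,0\}\in\Psi$, hence $w\notin\Supp\mu$. Thus $\mu\in\Prob(K)$.
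\end{proof}

\subsection{Proof of the Main Theorem}
The implication (ii)$\Rightarrow$(iii) holds because the maximum defining $\gamma(S)$ is attained, and (iii)$\Rightarrow$(i) is Proposition \ref{promeasure}.

Assume (i). Choose $f\ne0$ with $v(f)\ge1$ on $K$, and set
$$\phi(v)=\max\{0,-v(fx_1),\dots,-v(fx_r)\}=\max\{0,1-v(f)\}.$$
This element of $\cN$ is a Cartier divisor and vanishes on $K$. By \eqref{eqsections}, $f$ is a section of $\phi-L$, which is therefore linearly equivalent to an effective divisor. It follows that $q(\phi-L,\psi)\ge0$ for all $\psi\in\cN$, first for $q=q_H$ and then for all $q\in\Sigma$. Taking $\psi=\phi$ and $\psi=L$, we get
$$q(\phi,\phi)\ge q(\phi,L)\ge1.$$

Let $\mu\ne0$ be a signed measure supported on $K$. If its total mass is zero, then $I_q(\mu)<0$ by Proposition \ref{proenergy}(iii). Otherwise we may assume that the mass is $1$. Proposition \ref{proenergy}(iv), applied to $\phi/q(\phi,L)$, then gives
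$$I_q(\mu)\le-\frac{q(\phi,\phi)}{q(\phi,L)^2}<0.$$
This proves (ii). \qed

\begin{proof}[Proof of Corollary \ref{corplane}]
By the Main Theorem and Proposition \ref{protree}, we only need to show that $\gamma(S)\le0$ when $R_S$ contains a nonconstant polynomial $P$. The function $\max\{0,-v(P)\}$ is the polar divisor of $P$ on a compactification where $P$ is a morphism to $\PP^1$. Hence
\begin{equation}\label{eqphiP}
\phi_P(v):=\frac{\max\{0,-v(P)\}}{\deg P}
\end{equation}
satisfies $(\phi_P^2)=0$ and $(\phi_P\cdot L)=1$. It vanishes on $K$, so Proposition \ref{proenergy}(iv) applies.
\end{proof}

\begin{exe}\label{exCantor}
Choose finite sets $A_j\subset k$ with $N_j\ge1$ elements. Let $S\subset V_\infty$ consist of the valuations of the branches $y=\sum_{j\ge0}a_jx^{1-j}$ with $a_j\in A_j$. It is compact, being a continuous image of $\prod A_j$. If two branches first differ at the index $j$, then $\alpha(v\wedge w)=1-j$. For $\mu\in\Prob(S)$, the Cauchy--Schwarz inequality shows that two independent random branches share their first $j$ coefficients with probability at least $1/(N_0\cdots N_{j-1})$. Equality holds for the uniform measure. So
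$$\gamma(S)=1-\sum_{j\ge1}\frac1{N_0\cdots N_{j-1}}.$$
Thus $\delta(S)=2$ if the series exceeds $1$. Otherwise $\delta(S)=0$ by Theorem \ref{thmreduce}, as $S$ contains no divisorial valuation. This is the case when all $N_j=2$.
\end{exe}

\begin{exe}\label{exlimit}
Let $v$ be the monomial valuation on $k[x,y,z]$ with weights $(0,0,-1)$. Then $R_{\{v\}}=k[x,y]$, so $\delta(\{v\})<3$. The function $\phi(w)=\max\{0,-w(x),-w(y)\}$ vanishes at $v$ and has $(\phi^2\cdot L)=1$, hence $(\phi^2\cdot H)>0$ for every nef and big $H$. By Proposition \ref{proenergy}(iv), the Dirac mass at $v$ has negative energy for every $q_H$. So it is necessary to take the closure in the definition of $\Sigma$.
\end{exe}

\section{The case $\gamma(S)=0$ in the affine plane}\label{seccrit}
In this section $R=k[x,y]$, and we keep the notation of Section \ref{sectree}.

\subsection{The divisor of a critical set}
Let $F=\{v_1,\dots,v_l\}$ be critical, and choose $X$ on which all the $E_i$ appear. A vector $(a_i)$ in the kernel of $M(F)$ gives a divisor $\sum a_ib_i^{-1}\check E_i$, and these divisors form a totally isotropic subspace. By the Hodge index theorem the kernel is a line, and it is rational because $M(F)$ is. This justifies the definition of the $m_i$. Set
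$$D=\sum_im_i\check E_i,\qquad\text{so that}\qquad D(w)=\sum_im_ib_i\,\alpha(v_i\wedge w).$$
This integral divisor satisfies $D(v_i)=0$, $(D^2)=0$ and $(D\cdot L)=D(-\deg)=d(F)$. It has degree $m_i$ on $E_i$ and degree $0$ on every other component at infinity.

The function $D$ is strictly decreasing on each segment $[-\deg,v_i]$, and takes the same value at $w$ and at $\max_i(v_i\wedge w)$. Hence the $v_i$ are pairwise incomparable, $D\ge0$, and
\begin{equation}\label{eqzero}
D(w)=0\iff w\ge v_i\text{ for some }i.
\end{equation}
So $\Supp D$ is a connected tree of rational curves, on each of which $D$ has degree $0$. It meets $E_i$ only at the point $z_i$ corresponding to the direction of $-\deg$, and meets no other component at infinity outside $\Supp D$. Note also that $\delta(F)\le1$, since $M(F)$ is singular.

\subsection{The structure of $R_F$}

\begin{lem}\label{lempencil}
Every nonconstant $P\in R_F$ is a morphism $X\to\PP^1$ whose polar divisor is $eD$ for an integer $e\ge1$. In particular $\deg P=e\,d(F)$.
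\end{lem}

\begin{proof}
Let $N$ be the polar divisor of $P$ on a compactification dominating $X$ where $P$ is a morphism. Then $(N^2)=0$ and $(N\cdot D)=\sum m_ib_iN(v_i)=0$. The Hodge index theorem gives $N=eD$ with $e>0$. All $em_i=(N\cdot E_i)$ are integers, so $e$ is an integer. The sections $1$ and $P$ generate the pullback of $\cO_X(eD)$, hence generate $\cO_X(eD)$.
\end{proof}

\begin{lem}\label{lemlift}
Let $Y=jD$ with $j\ge1$, viewed as a subscheme of $X$. If $\cO_Y(Y)$ is trivial, then $R_F$ contains a nonconstant polynomial of degree at most $j\,d(F)$.
\end{lem}

\begin{proof}
Since $H^1(X,\cO_X)=0$, the exact sequence $0\to\cO_X\to\cO_X(Y)\to\cO_Y(Y)\to0$ gives $h^0(X,Y)\ge2$. Now apply \eqref{eqsections}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmcritical}(i)]
Choose a nonconstant $P\in R_F$ with $e$ minimal, and let $X\to C\to\PP^1$ be its Stein factorization. The curve $C$ is rational, and has one point above $\infty$ because $\Supp D$ is connected. A coordinate on $C$ with its pole at this point pulls back to an element of $R_F$. By minimality $C\to\PP^1$ is an isomorphism. So $H^0(X,jeD)\subset k[P]$ for all $j$, and $R_F=k[P]$.

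Suppose that $e$ is divisible by a prime $\ell$ invertible in $k$. Set $Y=(e/\ell)D$ and $\cL=\cO_Y(Y)$. The section $P$ trivializes $\cL^{\otimes\ell}$. The bundle $\cL$ has degree $0$ on every component of the tree of rational curves $Y_{\rm red}$, so it is trivial on $Y_{\rm red}$.

Let $\cJ$ be the nilradical of $\cO_Y$. The global units on $Y_{\rm red}$ are constant, so the kernel of $\Pic Y\to\Pic Y_{\rm red}$ is $H^1(Y,1+\cJ)$. Raising to the power $\ell$ is an automorphism of the sheaf $1+\cJ$, hence this kernel has no $\ell$-torsion. Thus $\cL$ is trivial, and Lemma \ref{lemlift} contradicts the minimality of $e$.
\end{proof}

\subsection{Reduction to critical sets}

\begin{proof}[Proof of Theorem \ref{thmreduce}]
Suppose that $\delta(S)=1$ and pick a nonconstant $P\in R_S$. By Proposition \ref{promeasure} there is $\mu\in\Prob(K)$ with $I(\mu)\ge0$. Equality then holds in Proposition \ref{proenergy}(iv) for the function $\phi_P$ of \eqref{eqphiP}. Therefore $\int\psi\,d\mu=(\phi_P\cdot\psi)$ for all $\psi\in\cP$.

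On a compactification carrying $\phi_P$, write $\phi_P=\sum a_Eb_E^{-1}\check E$, where $a_E=b_E(\phi_P\cdot E)\ge0$. Then $(\phi_P\cdot\psi)=\sum a_E\psi(v_E)$, so $F:=\{v_E\mid a_E>0\}$ is the support of $\mu$ and is contained in $K$. By \eqref{eqgreen}, the vanishing of $\phi_P$ on $F$ says that $F$ is critical, with $\phi_P$ proportional to $D$. By \eqref{eqzero}, its vanishing on $K$ says that every $w\in K$ dominates some $v_i$. We have $P\in R_F$, so $\delta(F)=1$. By Lemma \ref{lempencil}, the restriction of $P$ to $E_i$ has a pole at $z_i$. Hence $v_i^-(P)<0$, and no valuation in $S$ is equivalent to $v_i^-$.

Conversely, suppose that $F$ is as in the statement. Then $R_S\subset R_K\subset R_F$. Let $P\in R_F$ be nonconstant and $v\in S$. We must show that $v(P)\ge0$. By \eqref{eqzero}, the center of $\bar v$ on $X$ is not contained in $\Supp D$.

If $\bar v\notin F$, this center is a closed point or a curve on which $D$ has degree $0$. By Lemma \ref{lempencil}, $P$ takes a constant value $c\in k$ on it. So $\bar v(P-c)>0$, and $v(P)\ge0$ by \eqref{eqbar}.

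If $\bar v=v_i$, then $v$ is equivalent either to $v_i$, or to the composition of $\ord_{E_i}$ with the order at a point $z\in E_i$. By assumption $z\ne z_i$, so $P$ is regular at $z$. In both cases $v(P)\ge0$.
\end{proof}

\subsection{The residue criterion}

\begin{proof}[Proof of Theorem \ref{thmcritical}(ii)]
By part (i), $\delta(F)=1$ means $h^0(X,D)\ge2$. Both this condition and \eqref{eqres} are unchanged by an extension of algebraically closed fields. As $X$ and the $s_i$ are defined over a finitely generated field, we may assume $k=\C$. We work in the analytic topology.

Let $j:W\to X$ be the inclusion of the complement of $\Supp D$. Poincar\'e duality identifies $H_2(W,\Z)$ with $H^2_c(W,\Z)$. This group injects into $H^2(X,\Z)=\Pic X$, because $H^1(\Supp D,\Z)=0$.

Let $\Delta_i$ be a small closed disc in $s_i$ centered on $E_i$. Its boundary bounds a smooth $2$-chain $B_i$ in $\C^2$. Then $c=\sum m_i(\Delta_i-B_i)$ is a cycle in $W$. It has the same intersection numbers as $D$ with all components at infinity, so its class in $X$ is that of $D$. If $\eta$ is a polynomial $1$-form and $d\eta$ is holomorphic on $W$, then $d\eta$ restricts to zero on $\Delta_i$, and Stokes' formula gives
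\begin{equation}\label{eqperiod}
\int_cd\eta=-2\pi\sqrt{-1}\,\sum_im_i\Res_{s_i}\eta.
\end{equation}

Suppose that $\delta(F)=1$, and let $\eta$ be as in the statement. For every component $E$ at infinity,
$$1+\ord_E(Q\,dx\wedge dy)=b_E\big(v_E(Q)+A(v_E)\big),$$
where the thinness $A$ is an increasing function on $V_\infty$ \cite[Section 5.2]{Xie}. The expression $v(Q)+A(v)$ is positive at $v_i$, hence at every $v_E\ge v_i$. So $d\eta$ is holomorphic on $W$. The zero divisor of the generator $P$ of $R_F$ is a compact curve in $W$ of class $D$. It is therefore homologous to $c$ in $W$. A holomorphic $2$-form has integral zero over a curve, so \eqref{eqres} follows from \eqref{eqperiod}.

Conversely, assume \eqref{eqres}. Any $\omega\in H^0(X,\Omega^2_X(D))$ is holomorphic on $W$. It can be written $d\eta=Q\,dx\wedge dy$ with $\eta$ polynomial, and $\deg Q\le d(F)-3$ since its pole along the line at infinity has order at most $d(F)$. Hence $\int_c\omega=0$ for all such $\omega$.

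Set $\cI=\cO_X(-D)$ and $\mathcal G=\ker(\cO_X^*\to\cO_D^*)$. The exponential gives an exact sequence $0\to j_!\Z\to\cI\to\mathcal G\to1$, which maps to the usual exponential sequence of $X$. We obtain an exact sequence
$$H^1(X,\mathcal G)\longrightarrow H^2_c(W,\Z)\longrightarrow H^2(X,\cI).$$
Represent $c$ by a closed $2$-form $\beta$ with compact support in $W$. Its image in $H^2(X,\cI)$ is the Dolbeault class of $\beta^{0,2}$. The Serre pairing of this class with $\omega\in H^0(X,\Omega^2_X(D))$ is $\int_X\beta\wedge\omega=\int_c\omega=0$, so the class vanishes.

Thus $c$ comes from $H^1(X,\mathcal G)$. This gives a line bundle on $X$ that is trivial on the scheme $D$ and has the same Chern class as $D$. This bundle is $\cO_X(D)$. So $\cO_D(D)$ is trivial, also algebraically by GAGA, and Lemma \ref{lemlift} shows that $\delta(F)=1$.
\end{proof}

\section{Further remarks in positive characteristic}\label{secp}

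The factor $p^a$ in Theorem \ref{thmcritical} cannot be dropped.

\begin{exe}
Let $F$ consist of the three divisorial valuations given, for generic $\xi$, by the branches at infinity
$$y=x^{-1}+\xi x^{-2},\qquad x=\xi y^{-2},\qquad y=-x+\xi x^{-2}.$$
The matrix $M(F)$ has diagonal entries $-2$ and other entries $1$, so $F$ is critical with $d(F)=3$. A cubic in $R_F$ has leading form proportional to $xy(x+y)$. Up to a scalar and a constant term, the last two branches force it to be $xy(x+y)+\lambda x(x+y)$, which is unbounded on the first. So $R_F$ contains no cubic, and $\delta(F)=0$ in characteristic $0$. In characteristic $2$, substitution shows that the sextic $x^2y^2(x+y)^2+x(x+y)$ lies in $R_F$.
\end{exe}

In characteristic $p$ the bundle $\cO_D(D)$ is always torsion, since a power of $p$ kills $1+\cJ$. One might therefore expect every critical set to have $\delta=1$. This is false. The first nef divisors over $\overline{\mathbb F}_p$ that are not semiample were found by Totaro \cite{Tot}; the following construction gives one supported at infinity in a compactification of the plane.

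\begin{pro}
Over any algebraically closed field of characteristic $p>0$, there is a critical set $F$ with $R_F=k$.
\end{pro}

\begin{proof}
Set $N=p^3-1$, $a=p$, $b=p^2$, so that $a+b<N$. In the ring $B=k[x^{\pm1},y]$, graded by total degree, consider
$$Q=y^N-x^N,\qquad u=x^{-a}y^{N-b},\qquad f=Q+u.$$
For each $N$-th root of unity $\zeta$, the functions $1/x$ and $f/x^N$ are local coordinates at the point $y/x=\zeta$ of the line at infinity. Let $v_\zeta$ be the monomial valuation with weights $(1,N)$ in these coordinates, and let $F$ be the set of these $N$ valuations. Then $M(F)$ has diagonal entries $1-N$ and other entries $1$, so $F$ is critical.

\smallskip
\noindent{\bf Step 1}. The elements $x^iy^jQ^l$ with $i\in\Z$, $0\le j<N$ and $l\ge0$ form a basis of $B$. Those with $i\ge0$ span $k[x,y]$, and those with $i+j\le0$ span the ring $k[1/x,y/x,Q]$. Let $G$ be the sum of these two subspaces. It is a $k[Q]$-module stable under $p$-th powers. The quotient $B/G$ is free over $k[Q]$, with basis the monomials $x^iy^j$ such that $i<0<i+j$ and $j<N$. One of these is $u$.

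We claim that $u^{p^s}\notin G$ for every $s\ge0$. It suffices to treat $s=3t$ with $t\ge1$. Put $\tau=(p^{3t}-1)/N=1+p^3+\dots+p^{3t-3}$. Then
$$u^{p^{3t}}=u\,x^{-Na\tau}\,(Q+x^N)^{(N-b)\tau}.$$
The coefficient of the basis element $u$ is $\binom{(N-b)\tau}{a\tau}Q^{(N-a-b)\tau}$. By Lucas' theorem, the binomial coefficient is congruent to $\binom{N-b}{a}^t\equiv(-1)^t$ modulo $p$. This proves the claim.

\smallskip
\noindent{\bf Step 2}. Let $P\in R_F$ be nonzero, and expand it in the basis $x^iy^jf^l$ of $B$, with the same range of indices. Let $e$ be the largest value of $i+j$ that occurs. The corresponding terms add up to $x^eg(y/x,f)$, where $g\ne0$ has degree less than $N$ in its first variable. Choose $\zeta$ with $g(\zeta,\cdot)\ne0$. For $v_\zeta$, the function $y/x$ has residue $\zeta$, and $f$ has value $0$ and transcendental residue. So $v_\zeta(P)=-e$, and $e\le0$.

Hence $P=h(f)+\rho$, where $h\in k[T]$ and $\rho$ is a combination of the $x^iy^jf^l$ with $i<0$ and $i+j\le0$. We rewrite this as
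\begin{equation}\label{eqtop}
h(f)-h(Q)=\big(P-h(Q)\big)-\rho.
\end{equation}
The leading form of $P-h(Q)$ lies in $k[x,y]$. That of $\rho$ is a combination of the $x^iy^jQ^l$ with $i<0$ and $i+j\le0$. These two forms cannot cancel. So the leading form of \eqref{eqtop} lies in $G$, and if $h$ is constant then $P$ is constant.

\smallskip
\noindent{\bf Step 3}. Suppose that $h$ is not constant. For $l=p^sm$ with $p\nmid m$, the leading form of $f^l-Q^l$ is $mQ^{l-p^s}u^{p^s}$, of degree $p^s(mN-a-b)$. Since $p$ divides $a+b$ but not $mN$, this degree determines $s$ and $m$. So different monomials of $h$ contribute different degrees, and the leading form of $h(f)-h(Q)$ is a nonzero scalar multiple of some $Q^{l-p^s}u^{p^s}$. By Step 1 it does not lie in $G$, contradicting Step 2.
\end{proof}

\end{document}
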